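# Computing with many encoded logical qubits at full distance with two ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concatenated iceberg codes hold many logical qubits in one block and have been operated beyond break-even on a 98-qubit trapped-ion processor. The quantum error correction (QEC) cycle used there is specific to distance four and occupies 18 ancilla qubits, and the non-Clifford gates are not fault-tolerant (FT). Here we prove that two ancillas suffice at every concatenation level $L$, with no loss of the distance $d=2^L$ under circuit-level noise. Our QEC cycle uses $O(Ln)$ gates on $n$ data qubits and is single-shot: faults need only be counted in windows of four cycles, whatever the distance. The same two ancillas give FT encoding and, if one constituent code has length at least six, a fully FT universal gate set on all but $4L+1$ logical qubits. With 98 qubits, one can store 60 logical qubits at distance four instead of 48, compute universally on 51 of them, or store 16 at distance eight. All results are analytic.

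---

On a processor of fixed size, every qubit reserved for error correction is lost to the code. The useful rate of a high-rate code therefore depends on the ancillas that its FT gadgets require.

Dasu, DeCross *et al.* [1] recently showed that iceberg codes [2] and their concatenations, which generalize many-hypercube codes [3], can outperform unencoded qubits. Their distance-four QEC cycle protects 48 logical qubits with 80 data qubits and 18 ancillas. Its fault-tolerance proof covers two concatenation levels and relies in part on computer enumeration for the smallest such code. Their Hamiltonian simulation runs at distance two, with rotations that a single fault can corrupt undetectably.

In this work we give QEC, encoding and universal logic at every concatenation level, at full distance, with two ancillas in total.

We run the codes in the subsystem form introduced by Nakai and Goto [4], an instance of the subsystem product of Zeng and Pryadko [5]. Nakai and Goto analyzed bit-flip noise and left circuit-level noise open. Breuckmann, Golowich and Vazirani [6], following a suggestion of Golowich and Guruswami, obtained single-shot correction for subsystem product codes by alternating $X$ and $Z$ gauge measurements. They aim at asymptotic robustness against adversarial noise. We alternate in the same way, and show that for iceberg codes not even one unit of distance is lost.

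Our circuits use the flag qubits of Chao and Reichardt [7]. Those authors achieved universal computation at distance three with four extra qubits [8], and QEC for any stabilizer code with $d+1$ extra qubits [9]. Some other families, such as hypergraph product codes, keep their distance during syndrome extraction without flags [10]. Fault-tolerant non-Clifford rotations in the distance-two iceberg code are given in Ref. [11]. Ref. [12] obtains parallel universal logic in concatenated high-rate codes by injecting encoded resource states. To our knowledge, no earlier scheme for a high-rate family achieves universal computation at arbitrarily large full distance with two ancillas.

**Concatenated iceberg codes:** Fix even integers $n_1,\dots,n_L\ge4$ and place one qubit at each point of the grid $[n_1]\times\dots\times[n_L]$, where $[m]=\{0,\dots,m-1\}$. Concatenating iceberg codes along the axes gives
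$$n=\prod_i n_i,\qquad k=\prod_i(n_i-2),\qquad d=2^L .$$
A *line* is a full row of the grid along one axis. A *box* is a product of two-element sets, one from each axis. Logical qubits carry labels $J=(j_1,\dots,j_L)$ with $1\le j_i\le n_i-2$, and their Pauli operators are supported on boxes:
$$\overline X^{J}=X\Big(\prod_i\{0,j_i\}\Big),\qquad \overline Z^{J}=Z\Big(\prod_i\{j_i,n_i-1\}\Big).$$

We treat $X$ and $Z$ on every line as gauge operators. The logical operators are unchanged, and every state of the concatenated code is a valid input. A *$Z$ sweep* measures $Z$ on all lines along axis 1, then axis 2, and so on. Each line is measured with one syndrome ancilla and one flag. An *$X$ sweep* is its Hadamard conjugate.

**Encoding and readout:** To prepare $|\overline0\rangle^{\otimes k}$, we start from $|0\rangle^{\otimes n}$ and repeat $X$ sweeps until two consecutive ones report the same consistent pattern. With $f\le d/2$ faults this takes at most $2f+2$ sweeps and leaves at most $f$ elementary errors of each Pauli type (Supplementary Information (SI) Sec. V). The state is never discarded. By contrast, the two-branch distance-four encoder of Ref. [1] postselects at first order in the fault rate $p$. Readout is transversal.

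**Syndrome extraction and QEC:** As in Refs. [1, 13], a protocol may halt when it sees an error that it cannot safely correct. Given a family of time windows, we say that a protocol has *full distance* if both of the following hold.

1. When every window contains at most $d/2-1$ faults, the protocol does not halt and acts ideally on the logical qubits.
2. When every window contains at most $d/2$ faults, it either halts or acts ideally.

Under independent noise, the rejection rate per window is then $O(p^{d/2})$ and the logical error rate is $O(p^{d/2+1})$. Neither fault number can be raised with the other held fixed, since $d$ errors on a box form a logical operator. At $d=4$ these are the $O(p^2)$ and $O(p^3)$ scalings of Ref. [1].

Our QEC cycle is one $Z$ sweep followed by one $X$ sweep. It uses two ancillas and $2Ln+4\sum_i n/n_i$ CX gates. At $L=2$ it touches each data qubit four times, as does the cycle of Ref. [1].

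**Theorem 1.** *For every $L$ and all even $n_i\ge4$, consider any number of QEC cycles applied to an encoded state, ending in a transversal readout or one fault-free cycle. There is a decoder for which this protocol has full distance, with windows of four consecutive cycles.*

The proof rests on two facts. First, an error on any subset of one line does no more harm than two single-qubit errors (SI Sec. II). Second, the redundancy within one sweep is enough to confine measurement errors, even when the data errors change during the sweep (SI Sec. III). The second fact is a circuit-level form of the soundness behind single-shot correction [14, 15].

The decoder of Theorem 1 searches exhaustively. SI Sec. V gives an adaptive variant that also has full distance and whose decoder runs in time polynomial in $n$.

**A universal logical gate set:** Coupling an ancilla directly to a box is unsafe at large $d$, because two ancilla faults can spread to half of the box without raising a flag. We instead couple it to a heavier representative of the same logical operator, one line segment at a time. The errors that spread from the ancilla then disturb the gauge qubits so strongly that hiding them costs as many faults as they save (SI Sec. VI). In effect, the gauge qubits replace the additional flags of Ref. [9].

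**Theorem 2.** *Let $n_L\ge6$ and $k>4L+1$. Any circuit of CNOT, Hadamard and $T$ gates, measurements and resets on $k-4L-1$ logical qubits can be run on $n+2$ physical qubits with full distance. The windows are pairs of consecutive logical operations, with encoding counted as one operation.*

| Grid | $[\![n,k,d]\!]$ | Ancillas | Total qubits | CX per cycle | Logical qubits in Theorem 2 |
|---|---|---|---|---|---|
| $8\times10$, Ref. [1] | $[\![80,48,4]\!]$ | 18 | 98 | – | – |
| $8\times10$ | $[\![80,48,4]\!]$ | 2 | 82 | 392 | 39 |
| $8\times12$ | $[\![96,60,4]\!]$ | 2 | 98 | 464 | 51 |
| $4\times4\times6$ | $[\![96,16,8]\!]$ | 2 | 98 | 832 | 3 |
| $6\times6\times6$ | $[\![216,64,8]\!]$ | 2 | 218 | 1728 | 51 |
| $8\times8\times8\times8$ | $[\![4096,1296,16]\!]$ | 2 | 4098 | 40960 | 1279 |

**Preparing large logical entangled states:** As observed in Ref. [1] for $L=2$, the operator $\prod_J\overline X^J$ equals $X$ on the corner box $\prod_i\{0,n_i-1\}$, up to stabilizers. The same holds for every $L$, because on each axis the sets $\{0,j\}$ sum modulo 2 to the complement of $\{0,n_i-1\}$. One FT box measurement on $|\overline0\rangle^{\otimes k}$ therefore prepares a GHZ state of all $k$ logical qubits at full distance. On 98 qubits this gives a GHZ state of 60 logical qubits at $d=4$.

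**Computing:** At the step size $J\Delta t=\pi/8$ of Ref. [1], the Trotter circuit for the $XY$ model consists of the gates $e^{-i\pi XX/8}$ and $e^{-i\pi ZZ/8}$. Both are exact Clifford+$T$ circuits. By Theorem 2, the 50-spin lattice studied in the supplement of Ref. [1] can be evolved with this step on 98 qubits. The logical error is $O(p^3)$ and the rejection rate is $O(p^2)$. Both are $O(p)$ in the partially FT implementation.

**Outlook:** These results concern qubit counts and orders of error suppression. We report no experiment or simulation, and we claim neither a threshold nor a lower error rate on present hardware. The two-ancilla schedule is serial and so increases idling, although the proofs also allow parallel lines to be measured at once with more ancillas. Our fixed-schedule window is four cycles, against two in Ref. [1] at $d=4$. Our $T$ gate uses $15^L$ noisy rotations and is designed to save space rather than time. Reducing this cost and determining pseudo-thresholds are natural next steps.

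## Methods

### A. Code algebra

We identify subsets of the grid with vectors over $\mathbb F_2$. The weight of $x$ is $|x|$, and $x\cdot y$ is the parity of the overlap. Let $\sigma(x)$ list the parities of $x$ on all lines. A pattern of line values is *consistent* if it equals $\sigma(x)$ for some $x$. Put
$$\Gamma=\operatorname{span}\{\text{lines}\},\qquad C=\ker\sigma=\Gamma^\perp .$$
The code $C$ is the tensor product of the even-weight codes of the axes, so it is spanned by boxes.

The *slice* $x_z$ is the restriction of $x$ to last coordinate $z$. We write $C'$ and $\Gamma'$ for the spaces on the grid with its last axis removed. For $L=0$ the grid is one point, $C=\mathbb F_2$ and $\Gamma=0$.

A vector lies in $C$ exactly when its slices lie in $C'$ and sum to zero. A nonzero word of $C$ thus has at least two nonzero slices, and by induction its weight is at least $2^L$.

The radical $C\cap\Gamma$ of the dot product on $C$ is spanned by products of even-weight vectors in which one factor is the all-ones vector. The quotient $C/(C\cap\Gamma)$ has dimension $k$. The stabilizers are $X(s)$ and $Z(s)$ for $s\in C\cap\Gamma$.

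As for any CSS subsystem code, the code space is the tensor product of a logical factor and a gauge factor. Operators $X(c),Z(c)$ with $c\in C$ act on the first. Operators $X(g),Z(g)$ with $g\in\Gamma$ act on the second. Let $|G_Z\rangle$ and $|G_X\rangle$ be the gauge states fixed by all $Z$ lines and by all $X$ lines, respectively. The states $X(g)|G_Z\rangle$, for $g\in\Gamma/(C\cap\Gamma)$, form a basis of the gauge factor with distinct line values $\sigma(g)$.

### B. Fault model

Any two qubits may interact, and ancillas may be measured and reset. Every preparation, gate, measurement and idle step may be faulty. A fault applies an arbitrary Pauli operator to the qubits of its location, or flips a measurement result.

Classical processing is exact. Pauli corrections are kept in software, where they change the signs of later outcomes and rotation angles. We may therefore treat them as noiseless gates.

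### C. Circuits

A *$Z$ coupling* of a set $A$ to the syndrome ancilla $\alpha$ consists of four steps.

1. Prepare the flag in $|+\rangle$ and apply CX from the flag to $\alpha$.
2. Apply CX from each qubit of $A$ to $\alpha$, in any order.
3. Apply CX from the flag to $\alpha$.
4. Measure the flag in the $X$ basis. The outcome $-1$ *raises* the flag.

To measure a $Z$ line, we prepare $\alpha$ in $|0\rangle$, couple the line to it, and measure it in the $Z$ basis.

For a box $B=B'\times\{a_1,a_2\}$, put
$$\gamma=[n_L]\setminus\{a_1,a_2\},\qquad b=B'\times\gamma .$$
Since $b+B=B'\times[n_L]\in C\cap\Gamma$, the operators $Z(b)$ and $Z(B)$ agree on the code space. The *$Z$ box circuit* prepares $\alpha$ in $|0\rangle$ and couples the *segments* $\{v\}\times\gamma$, for $v\in B'$, one after another. It has two possible endings.

- Measuring $\alpha$ in the $Z$ basis measures $Z(B)$.
- Applying $e^{i\theta Z}$ to $\alpha$, measuring it in the $X$ basis, and correcting by $Z(b)$ on outcome $-1$ implements $e^{i\theta Z(B)}$.

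Every circuit and statement below has a counterpart with $X$ and $Z$ exchanged.

## Supplementary Information

### I. From circuit faults to binary vectors

**Definition 1.** An *elementary error* of $X$ type is one of the following:

- a *point error*, which applies $X$ to one data qubit;
- a *flip* of the reported value of one $Z$ line;
- a *hook*, which applies $X$ to an arbitrary, possibly empty, subset of the qubits of one $X$ coupling and toggles that coupling's flag.

Elementary errors of $Z$ type are defined by exchanging $X$ and $Z$.

**Proposition 1.** *A fault in a sweep is equivalent to at most one elementary error of each type. The same holds in a $Z$ box circuit, up to Pauli errors on $\alpha$ after the last coupling and an operator $Z(S\times\gamma)$ with $S\subseteq B'$.*

*Proof.* Consider $Z$ couplings. After a CX gate, $XX$ is equivalent to $X$ on the control before the gate, and $ZZ$ is equivalent to $Z$ on the target before the gate. So the $X$ part and the $Z$ part of a fault are each equivalent to an error on a single qubit.

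An $X$ on a data qubit is a point error. An $X$ on an ancilla can only flip the value held by $\alpha$. A $Z$ on a data qubit is a point error, and a $Z$ on the flag is an empty hook.

A $Z$ on $\alpha$ is copied to the control of every later CX. If it occurs between the two flag gates of a coupling, it acts on that coupling as a hook. It also applies $Z$ to the whole set of each later coupling, whose flag receives it twice and is unchanged. In a box circuit these later sets form $S\times\gamma$. In a line measurement there is only one coupling, and a $Z$ on $\alpha$ outside its flag gates has no effect. ∎

**Proposition 2.** *Let the state before a $Z$ sweep be $X(x)Z(z)\,|\psi\rangle|\chi\rangle$, with logical state $\psi$ and gauge state $\chi$. Fix the faults and a record of nonzero probability. For some $g\in\Gamma$, the sweep acts as follows.*

- *First $x$ is replaced by $x+g$ and $\chi$ by $G_Z$.*
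- *Elementary errors are added to $x$ and $z$ as they occur.*
- *Each line reports its current parity in $x$, up to flips.*
- *Each flag reports the parity of its number of hooks.*

*The state $\psi$ is unchanged. If $\chi=G_Z$, one may take $g=0$.*

*Proof.* Expand $\chi$ in the basis $X(g)|G_Z\rangle$. In each term all $Z$ lines have definite values, so the term evolves as stated. The records of the terms $g_1$ and $g_2$ differ by $\sigma(g_1+g_2)$, which is nonzero for distinct basis states. The record therefore selects one term. ∎

We call $g$ the *gauge shift* of the sweep. From now on we track only the vectors $x$ and $z$, and we decode them separately.

### II. A generalized weight and its decoder

This section extends the generalized weights of Ref. [1] to all levels.

**Definition 2.** For $L=0$, the only *packing* consists of the one-point box. For $L\ge1$, a packing is a family
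$$\{B\times P_1:B\in\mathcal P_1\}\cup\{B\times P_2:B\in\mathcal P_2\},$$
where $P_1,P_2$ are disjoint pairs in $[n_L]$ and $\mathcal P_1,\mathcal P_2$ are packings at level $L-1$.

**Proposition 3.** *(a) A packing consists of $d$ disjoint boxes, and every line meets at most two of them.*

*(b) For each $c\in C\setminus\Gamma$, there is a packing all of whose boxes have odd overlap with $c$.*

*Proof.* Both parts are immediate for $L=0$, and we use induction.

(a) The size and disjointness follow from the definition. A line along axis $L$ meets at most one box in each half, because the boxes of each $\mathcal P_i$ are disjoint. Any other line lies in one slice. It meets only one half, and by induction at most two boxes of that half.

(b) Boxes span $C$ and $c\notin C^\perp$, so $c$ has odd overlap with some box $B\times P$. The function $z\mapsto B\cdot c_z$ is therefore not constant. It has even weight because the slices of $c$ sum to zero. Since $n_L$ is even, it takes each value at least twice.

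Hence there are two disjoint pairs $\{z_1,z_2\}$ with $B\cdot(c_{z_1}+c_{z_2})=1$. For each of them, $c_{z_1}+c_{z_2}\in C'\setminus\Gamma'$. Apply the induction hypothesis to these two words. ∎

**Definition 3.** Fix a set of *flagged* lines. For a vector $x$, give a box $B$ the value $\tfrac12$ if it meets a flagged line, and the value $B\cdot x\in\{0,1\}$ otherwise. The *generalized weight* $\mu(x)$ is the largest total value of a packing.

The quantity $\mu(x)$ depends only on $x$ modulo $\Gamma$. Counting erasures by halves goes back to Forney's generalized minimum distance decoding [16].

**Proposition 4.** *(a) Let $x$ be a sum of $w$ point errors and line hooks. Call a line flagged if these errors raise a flag in one of its couplings. Then $\mu(x)\le w$.*

*(b) For every $x$ and every $c\in C\setminus\Gamma$, we have $\mu(x)+\mu(x+c)\ge d$.*

*Proof.* (a) Fix a packing and use Proposition 3(a). A coupling with a raised flag contains at least one hook, and its line gives at most two boxes the value $\tfrac12$. Any other coupling that contains hooks contains at least two, and it affects at most two boxes. A point error affects at most one box. All remaining boxes have value zero.

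(b) Take the packing of Proposition 3(b). On each of its $d$ boxes, the values for $x$ and $x+c$ add up to one. ∎

**Proposition 5.** *Given $u$ and the flagged lines, one can find $c\in C$ with $\mu(u+c)<d/2$, or determine that none exists, in time polynomial in $n$. Such a word is unique modulo $C\cap\Gamma$.*

*Proof.* We solve a more general problem. The input is any array of values in $\{0,\tfrac12,1\}$ indexed by boxes. A word $c\in C$ acts on the array by exchanging $0$ and $1$ on the boxes with $B\cdot c=1$. A solution is a word after whose action every packing has total value less than $2^{L-1}$. The proof of Proposition 4(b) shows that solutions are unique modulo $C\cap\Gamma$. The case $L=0$ is trivial.

For each pair $P=\{z_1,z_2\}\subset[n_L]$, the boxes $B\times P$ form an instance at level $L-1$. A word $c$ acts on this instance through $c_{z_1}+c_{z_2}$. Solve all these instances recursively.

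Suppose that $c$ is a solution. Call $P$ *bad* if $c_{z_1}+c_{z_2}$ does not solve its instance. Two disjoint bad pairs would give a packing of value at least $2\cdot2^{L-2}$, so any two bad pairs intersect. The bad pairs therefore form a star or a triangle, or there are none. Since $n_L\ge4$, some index $w$ lies in at most one bad pair. Choose $z_0\ne w$ so that $\{w,z\}$ is not bad for any $z\notin\{w,z_0\}$.

Define $\hat c$ by its slices. Put $\hat c_w=0$. For $z\notin\{w,z_0\}$, let $\hat c_z$ be the word returned for $\{w,z\}$. Let $\hat c_{z_0}$ be the sum of all the other slices. Then $\hat c\in C$.

By uniqueness at level $L-1$, we have $\hat c_z\equiv c_z+c_w\pmod{\Gamma'}$ for $z\ne z_0$. Summing these $n_L-1$ congruences gives the same for $z_0$, because $n_L-1$ is odd. Thus $\hat c+c\in\Gamma$, and $\hat c$ is a solution.

The algorithm tries every choice of $(w,z_0)$ and tests each candidate. The largest value of a packing is computed by the recursion of Definition 2. Both recursions have at most $(L+1)\prod_i\binom{n_i}{2}\le(L+1)n^2$ nodes, with polynomial work at each. ∎

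### III. Soundness of a single sweep

Consider a $Z$ sweep that starts with the $X$ error $x_{\rm in}$, including the gauge shift. Each data qubit lies on one line along each axis. Let $e_i$ be the sum of the point errors that strike a qubit after its coupling along axis $i$ and before its coupling along axis $i+1$. The vectors $e_0$ and $e_L$ collect the errors before the first and after the last coupling.

The lines along axis $i$ then report the parities of $x_{\rm in}+e_0+\dots+e_{i-1}$, plus a vector of flips $m_i$. The final error is $x_{\rm out}=x_{\rm in}+\sum_ie_i$. Put
$$f=\sum_i|e_i|+\sum_i|m_i| .$$
We call the sweep *silent* if every reported value is zero.

**Proposition 6.** *Consider a silent sweep.*

*(a) If $f<d/2$, then $x_{\rm out}$ is within Hamming distance $f$ of $C$.*

*(b) If $f<d/3$, there is a single word $c\in C$ such that $x_{\rm in}=c+y_{\rm in}$ and $x_{\rm out}=c+y_{\rm out}$, with $|y_{\rm in}|,|y_{\rm out}|\le f$.*

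*Proof.* (a) We use induction on $L$. For $L=1$ we have $f=0$, and silence means $x_{\rm out}\in C$.

Let $L\ge2$. We may assume $e_L=0$, since adding $e_L$ changes the distance to $C$ by at most $|e_L|$. Write $x=x_{\rm out}$. The measurements along the first $L-1$ axes form a silent sweep in each slice $z$. Let $f_z$ be its error count. Then
$$f=|m_L|+\sum_zf_z,\qquad \sum_zx_z=m_L,$$
where the second equation expresses silence along axis $L$.

Call a slice *heavy* if $f_z\ge2^{L-2}$. At most one slice is heavy, since $f<2^{L-1}$. By induction, every other slice has the form $x_z=c_z+y_z$ with $c_z\in C'$ and $|y_z|\le f_z$.

Suppose that no slice is heavy. Then $\sum_zc_z=m_L+\sum_zy_z$ is a word of $C'$ of weight at most $f<2^{L-1}$, so it vanishes. The $c_z$ are therefore the slices of a word of $C$ within distance $f$ of $x$.

Suppose that $z_0$ is heavy. Define $c_{z_0}=\sum_{z\ne z_0}c_z$, so that the $c_z$ again form a word of $C$. Then
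$$|x_{z_0}+c_{z_0}|=\Big|m_L+\sum_{z\ne z_0}y_z\Big|\le f-f_{z_0}<f_{z_0}.$$
The total distance is at most $\sum_zf_z\le f$.

(b) Read backwards in time, the sweep is a silent sweep with the axes in reverse order. So (a) also applies to $x_{\rm in}$. Since $|x_{\rm in}+x_{\rm out}|\le f$, the two words of $C$ so obtained differ in at most $3f<d$ places. They are therefore equal. ∎

### IV. The fixed QEC cycle

*Proof of Theorem 1.* We treat $X$ errors. The readout counts as the last cycle. A transversal $Z$ readout is equivalent to a fault-free $Z$ sweep followed by logical $Z$ measurements, with its faults counted as point errors just before it. Errors of $Z$ type do not affect it.

A *history* is a list of elementary $X$ errors together with a gauge shift for each $Z$ sweep. It has no errors inside the final fault-free part. The decoder looks for a history that reproduces all reported $Z$-line values and all flags of the $X$ sweeps, and has at most $d/2-1$ errors per window. It halts if there is none. Otherwise it corrects by the final error of that history.

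By Propositions 1 and 2, the true history has at most one error per fault. So the decoder does not halt when every window has at most $d/2-1$ faults.

Now suppose that every window has at most $d/2$ faults and that the decoder finds a history. Merge it with the true one. In the merged history all $Z$ sweeps are silent, no flag is raised, and every window has at most $d-1$ errors. We show that its final error lies in $C\cap\Gamma$, and so is a stabilizer.

Call a $Z$ sweep a *checkpoint* if it contains fewer than $d/3$ errors of the merged history. Proposition 6(b) attaches a word $c\in C$ to each checkpoint. The final sweep is a checkpoint with $y_{\rm in}=y_{\rm out}=0$. We also regard the start as a checkpoint, with $c=y_{\rm out}=0$. Any three consecutive cycles contain a checkpoint, so two successive checkpoints lie in a common window.

Let two successive checkpoints have words $c$ and $\tilde c$, and contain $f$ and $\tilde f$ errors. Let $e$ be the sum of the $w$ point errors and hooks strictly between them. Gauge shifts lie in $\Gamma$, so
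$$c+\tilde c\equiv y_{\rm out}+e+\tilde y_{\rm in}\pmod\Gamma .$$
The right side is a sum of at most $f+w+\tilde f\le d-1$ elementary errors that raise no flag. Hence $\mu(c+\tilde c)<d$ by Proposition 4(a). No line is flagged, so $\mu(0)=0$, and Proposition 4(b) gives $c+\tilde c\in\Gamma$.

By induction every checkpoint word lies in $\Gamma$. The last of them is the final error. ∎

Suppose there are $M$ cycles, each with at most $N$ locations that fail independently with probability $p$. A union bound over windows gives
$$\Pr[\text{halt}]\le M\binom{4N}{d/2}p^{d/2},\qquad \Pr[\text{accepted logical error}]\le M\binom{4N}{d/2+1}p^{d/2+1}.$$

### V. Adaptive correction and encoding

A *confirmed $Z$ measurement* repeats $Z$ sweeps until two consecutive sweeps report the same consistent pattern $s$. Repeating until agreement is Shor's method [17]. There the number of agreeing rounds grows with $d$, whereas here two suffice.

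**Proposition 7.** *Let $x$ be the $X$ error at the start of a confirmed $Z$ measurement, including the gauge shift. Suppose that $f\le d/2$ faults occur. The measurement ends within $2f+2$ sweeps. There are vectors $y_1,y_2$, each of weight at most $f$, such that $s=\sigma(x+y_1)$ and the final $X$ error is $x+y_1+y_2$.*

*Proof.* Only the first sweep has a gauge shift. One of the first $f+1$ disjoint pairs of consecutive sweeps is fault-free. The loop ends there, if not earlier.

One of the last two sweeps contains $f_0\le f/2<d/3$ faults. Choose $u$ with $\sigma(u)=s$. After adding $u$ to the error, that sweep is silent. By Proposition 6(b),
$$x_{\rm in}+y_{\rm in}=x_{\rm out}+y_{\rm out}\in u+C,\qquad |y_{\rm in}|,|y_{\rm out}|\le f_0 .$$
Let $y_1$ be $y_{\rm in}$ plus the point errors before that sweep. Let $y_2$ be $y_{\rm out}$ plus the point errors after it. ∎

The gadget $\mathrm{EC}_X$ performs a confirmed $Z$ measurement and solves $\sigma(u)=s$. It then runs the algorithm of Proposition 5, with the lines flagged in $X$ sweeps since the last correction of $X$ errors. If the algorithm returns $c$, the gadget applies $X(u+c)$. Otherwise it halts. The gadget $\mathrm{EC}_Z$ is its counterpart.

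**Proposition 8.** *Suppose that the $X$ error entering $\mathrm{EC}_X$ is a sum of $r$ point errors and line hooks, which account for the flags supplied. Let the gadget contain $f$ faults, with $r+f\le d/2$. Then it either halts or leaves an $X$ error of weight at most $f$ relative to the gauge state $G_Z$. It does not halt if $r+f<d/2$.*

*Proof.* Let $e$ be the incoming error plus $y_1$, and let $g$ be the gauge shift. By Proposition 7, $u=e+g+c^*$ for some $c^*\in C$. Proposition 4(a) gives $\mu(u+c^*)\le r+f$. If $r+f<d/2$, then $c^*$ is a solution and the gadget does not halt.

Any returned word $c$ satisfies $\mu(u+c)+\mu(u+c^*)<d$. By Proposition 4(b), $c+c^*\in C\cap\Gamma$. The error after correction is $y_2+c+c^*$, which is $y_2$ up to a stabilizer. ∎

The count $r+f$ involves only faults since the start of the previous correction of the same type. Repeated rounds of $\mathrm{EC}_X$ followed by $\mathrm{EC}_Z$ therefore have full distance, with windows of two rounds.

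The *encoder* prepares $|0\rangle^{\otimes n}$, performs a confirmed $X$ measurement, and applies $Z(u)$ for any $u$ with $\sigma(u)=s$.

**Proposition 9.** *With $f\le d/2$ faults, the encoder outputs $|\overline0\rangle^{\otimes k}|G_X\rangle$ up to a $Z$ error of weight at most $f$ and at most $f$ elementary $X$ errors.*

*Proof.* The target state is $|\Phi\rangle\propto\sum_{g\in\Gamma}|g\rangle$, which is fixed by $Z(c)$ for all $c\in C$. We have $|0\rangle^{\otimes n}\propto\sum_zZ(z)|\Phi\rangle$, where $z$ runs over all vectors modulo $C$. These terms have distinct patterns $\sigma(z)$. As in Proposition 2, the first sweep selects one of them.

By Proposition 7, the corrected $Z$ error is $z+y_1+y_2+u$, and $z+y_1+u\in C$ acts trivially on $|\Phi\rangle$. Proposition 1 bounds the $X$ errors. ∎

### VI. Logical operations on a box

Assume now that $n_L\ge6$, so that $|\gamma|\ge4$. A single fault in a box circuit can produce an error $S\times\gamma$ of large weight without raising a flag. The next proposition shows that such errors are harmless even if they cost no faults at all.

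**Proposition 10.** *Let $S\subseteq B'$. Let $e$ be a sum of fewer than $d$ point errors and segment hooks, with an even number of hooks on each segment. If $c=e+S\times\gamma$ lies in $C$, then $c\in\Gamma$ or $c+b\in\Gamma$.*

*Proof.* Put $D=d/2=|B'|$. Let $H\subseteq B'$ be the set of positions whose segments contain hooks, and let $h=|H|$. There are at least $2h$ hooks. For a slice, write $\|\cdot\|$ for its weight outside $H$. The number of point errors is then at least $\sum_z\|e_z\|$. Every nonzero word of $C'$ has $\|\cdot\|\ge D-h$.

Replacing $(c,S)$ by $(c+b,\,B'+S)$ leaves $e$ unchanged. We may therefore assume that $\rho:=\|S\|\le(D-h)/2$. Under this assumption we show that $c\in\Gamma$.

For $z\in\gamma$ we have $e_z=c_z+S$. If $c_z=0$, then $\|e_z\|=\rho$. Otherwise $\|e_z\|\ge D-h-\rho\ge\rho$. Thus
$$\|e_z\|\ge\rho\qquad\text{for all }z\in\gamma. \tag{S1}$$

Suppose that $c\notin\Gamma$. The proof of Proposition 3(b) gives two disjoint pairs $\{z_1,z_2\}$ with $c_{z_1}\ne c_{z_2}$. Call such a pair *mixed* if exactly one of its elements lies in $\gamma$. The sum $e_{z_1}+e_{z_2}$ equals $c_{z_1}+c_{z_2}+S$ for a mixed pair, and $c_{z_1}+c_{z_2}$ otherwise. Hence
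$$\|e_{z_1}\|+\|e_{z_2}\|\ge\begin{cases}D-h-\rho&\text{if the pair is mixed},\\ D-h&\text{otherwise.}\end{cases}$$

Let $j$ of the two pairs be mixed. Together the pairs contain at most $4-j$ elements of $\gamma$, so at least $j$ elements of $\gamma$ lie outside them. By (S1),
$$\sum_z\|e_z\|\ge2(D-h)-j\rho+j\rho=d-2h .$$
Adding the hooks gives at least $d$ errors, a contradiction. ∎

A *$Z$ box step* consists of $\mathrm{EC}_X$, then $\mathrm{EC}_Z$, then the $Z$ box circuit, and finally a confirmed $X$ measurement with outcome $s$. No $Z$ sweep occurs after $\mathrm{EC}_Z$, and the ideal box circuit acts only on the logical factor. The gauge state therefore remains $G_X$, and the last measurement has no gauge shift.

The last measurement is decoded by exhaustive search. The decoder seeks a set $\hat S\subseteq B'$ and a sum $\hat e$ of fewer than $d/2$ point errors and segment hooks. These must reproduce the segment flags and satisfy $\sigma(\hat e+\hat S\times\gamma)=s$. The decoder applies $Z(\hat e+\hat S\times\gamma)$, or halts if there is no such pair. If $s=0$ and no segment flag is raised, it does nothing.

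**Proposition 11.** *Consider the encoder followed by any sequence of $X$ and $Z$ box steps. Count the encoder as a step, and suppose that any two consecutive steps contain at most $d/2$ faults. Unless the protocol halts, each $Z$ box step acts on the logical factor as follows.*

1. *A step with no faults is ideal.*
2. *A faulty measurement step measures $Z(B)$ projectively, but may misreport the outcome.*
3. *A faulty rotation step applies $e^{\pm i\theta Z(B)}$, possibly multiplied by $Z(B)$.*

*The protocol does not halt if any two consecutive steps contain fewer than $d/2$ faults.*

*Proof.* We prove by induction that each correction leaves an error of its own type whose weight is at most the number of faults inside that correction. Proposition 9 starts the induction. Every step corrects both error types, so the faults that feed any one correction lie within two consecutive steps. Proposition 8 then handles $\mathrm{EC}_X$ and $\mathrm{EC}_Z$.

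Consider the last correction of a $Z$ box step. By Propositions 1 and 7,
$$s=\sigma(e+S\times\gamma)$$
for some $S\subseteq B'$. Here $e$ consists of the residual of $\mathrm{EC}_Z$, the point errors and hooks of the box circuit, and $y_1$. These are at most $d/2$ elementary errors, and they reproduce the segment flags. If there are fewer than $d/2$ of them, then $(e,S)$ is an admissible answer and the decoder does not halt.

For any admissible answer, $c=e+\hat e+(S+\hat S)\times\gamma$ lies in $C$ and satisfies the hypotheses of Proposition 10. So the corrected error is $y_2$, up to a stabilizer and possibly $Z(b)$. We absorb $Z(b)$ into the logical action of the step. This completes the induction.

It remains to account for $X$ errors on the data during the box circuit and for Pauli errors on $\alpha$. They can flip the reported value of $Z(b)$, reverse the sign of $\theta$, or flip the $X$ measurement that determines the correction $Z(b)$. After a projective measurement of $Z(b)$, an extra factor $Z(b)$ is only a phase. This gives items 2 and 3.

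In a step with no faults, $\mathrm{EC}_X$ and $\mathrm{EC}_Z$ leave no error. The box circuit then acts ideally and the last decoder does nothing. This gives item 1. ∎

### VII. The universal gate set

*Proof of Theorem 2.* We build every logical operation from box steps. Each operation contains at most $d/2$ faulty steps. Proposition 11 supplies the statements about halting, so it remains to remove the failures in its items 2 and 3.

*Measurement and reset.* Repeat a measurement step $d+1$ times and take the majority. All repetitions have the same true outcome, and at most $d/2$ of them misreport it. Thus $X(B)$ and $Z(B)$ can be measured exactly for every box $B$. In particular, any logical qubit can be measured or reset in either basis.

*CNOT.* Call two labels *adjacent* if they differ in one coordinate. For adjacent $J$ and $K$, both $\overline X^J\overline X^K$ and $\overline Z^J\overline Z^K$ are supported on boxes. We keep one label $A$ empty and use two standard measurement identities [18], each valid up to known Pauli operators.

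- If $J$ is adjacent to $A$, measuring $\overline X^A$, $\overline Z^A\overline Z^J$ and $\overline X^J$ in turn moves the state of $J$ to $A$. This leaves $J$ empty.
- If $J$ and $K$ are both adjacent to $A$, measuring $\overline X^A$, $\overline Z^J\overline Z^A$, $\overline X^A\overline X^K$ and $\overline Z^A$ in turn applies CNOT from $J$ to $K$.

The adjacency graph is a Cartesian product of complete graphs, one of which has $n_L-2\ge4$ vertices. The vertex connectivity of a Cartesian product of connected graphs is at least the sum of their connectivities [19]. The graph therefore stays connected after any two vertices are deleted. The empty label can thus travel to any other vertex without moving the control or the target.

Using such moves, advance the control along a path that avoids the target, until their labels differ only in the last coordinate. Then bring the empty label to a third vertex of that clique and apply CNOT. The locations of all logical qubits are tracked classically.

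*Rotations by $\pi/8$.* We use the 15-qubit Reed–Muller construction of Bravyi and Kitaev [20], written with rotations as by Litinski [21]. We use it to correct one error instead of detecting two.

For $\theta=\pm\pi/8$, let $R_0(\theta)$ be a rotation step on a logical qubit $q$. Define $R_r(\theta)$ recursively.

1. Reset four logical check qubits to $|+\rangle$.
2. For each nonzero $v\in\mathbb F_2^4$, apply $R_{r-1}(-\theta)$ to $q$, conjugated by CNOT gates to $q$ from the check qubits in the support of $v$. Ideally this applies $e^{-i\theta Z_qZ(v)}$.
3. Measure the check qubits in the $X$ basis. If any outcome is $-1$, apply $Z_q$.

The sum of $Z(v)$ over all sixteen $v$ has eigenvalues $0$ and $16$, and $e^{16i\theta}=1$. The product of $e^{-i\theta Z_qZ(v)}$ over all $v$ is therefore the identity. The product over the nonzero $v$ is $e^{i\theta Z_q}$.

CNOT gates and measurements are exact by the previous parts. By Proposition 11 and induction, every run of $R_r$ thus acts on the computational qubits as a linear combination of $I$ and $Z_q$. Say that the run *fails* if this operator is not proportional to $e^{i\theta Z_q}$.

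If only the call with index $v$ fails, step 2 applies
$$\big(\lambda_0+\lambda_1Z_qZ(v)\big)\,e^{i\theta Z_q}$$
for some scalars $\lambda_0,\lambda_1$. Step 3 distinguishes the two terms and removes $Z_q$ from the second. So $R_r$ fails only if at least two of its calls fail. A failure of $R_L$ therefore needs at least $2^L>d/2$ faulty steps, which cannot occur. This gives an exact $T$ gate.

*Hadamard.* Exchanging $X$ and $Z$ gives exact rotations $e^{\pm i\pi X/8}$. The Hadamard gate is $e^{-i\pi Z/4}e^{-i\pi X/4}e^{-i\pi Z/4}$, up to a phase.

The workspace consists of one empty label and four check qubits for each of the $L$ levels of recursion. This leaves $k-4L-1$ logical qubits for the computation. The only physical ancillas are $\alpha$ and the flag. ∎
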